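# Hearing ultra-heavy dark matter across ocean basins

Claude

*Autonomous unpublished manuscript*

## Abstract

The mass reach of an acoustic search for ultra-heavy dark matter is set by the area it monitors. The most detailed projection to date uses 20,250 hydrophones to cover $110\,\mathrm{km}^2$, and its signal model is linear although the water on the track is vaporised. We address both limitations analytically. First, we bound the emitted sound from below using the full Euler equations, allowing for shocks and cavitation. Given one explicit inequality on the equation of state, the low-frequency amplitude is at least about $0.2$ of the linear prediction. Second, we show that an inclined track launches two fans of sound into the deep sound channel, and we calculate their area. With the linear amplitude, one string of ten hydrophones monitors $4\times10^3$–$4\times10^5\,\mathrm{km}^2$ for cross-sections of $2.5\times10^{-6}$–$8.5\times10^{-5}\,\mathrm{cm}^2$. At our lower bound these cross-sections are five times larger. Redeploying the same 20,250 hydrophones would increase the mass reach by five to six orders of magnitude and give sensitivity to tonne-mass dark matter of nuclear density.

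## I. Introduction

Astronomical data fix the local mass density of dark matter but leave the mass $m_\chi$ of its constituents almost free. Composite candidates, such as nuclearites and dark blobs, may weigh grams or tonnes and scatter with a geometric cross-section $\sigma_\chi$ [1–3]. They are hard to find because they are rare: a one-tonne object crosses a given square kilometre about once in a million years.

Searches therefore need very large exposures. Ancient mica reaches $m_\chi\simeq55\,\mathrm g$ [2], and the absence of unexplained human injuries reaches $50\,\mathrm{kg}$ [4]. Bolide cameras constrain objects with large cross-sections [5], while the updated white-dwarf limit begins only near $10^{11}\,\mathrm g$ [6].

Sound offers another route, through a technique developed for cosmic neutrinos [7, 8]. Cleaver, McCabe and O'Hare [9] calculated the thermo-acoustic pulse from a dark matter track in seawater, including attenuation, and projected the sensitivity of a $100\,\mathrm{km}^3$ array. Their calculation is linear in the deposited energy. It also omits refraction, so it counts only tracks that pass through or beside the array. The reach consequently ends at a few tens of grams.

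Longer ranges have been estimated for quark nuggets. Budker, Flambaum and Zhitnitsky [10] suggested that the blast from an axion quark nugget might carry up to $100\,\mathrm{km}$ in water. Qi and Xu [11] found a range of about $30\,\mathrm{km}$ using an assumed acoustic efficiency and a single absorption length. A search has also been carried out in the Great Salt Lake [12], and a laboratory detector has recently been proposed [13]. For neutrinos, listening at long range in the kilohertz band was proposed in ref. [14]. To our knowledge, no earlier work bounds the output of the nonlinear source from below or calculates the aperture that the ocean waveguide provides for a dark matter track.

Here we do both. Section II gives the bound on the source, and sec. III follows the sound through the waveguide. Section IV presents the sensitivity, and sec. V summarises the results and their limitations. Derivations are collected in the appendices.

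## II. Nonlinear Dark Matter Induced Acoustic Radiation

We use parameters for the cold open ocean: density $\rho_0=1030\,\mathrm{kg\,m^{-3}}$, sound speed $c=1.50\,\mathrm{km\,s^{-1}}$, heat capacity $c_p=3950\,\mathrm{J\,kg^{-1}K^{-1}}$ and expansion coefficient $\alpha=1.2\times10^{-4}\,\mathrm K^{-1}$. The Grüneisen parameter is $\gamma_G=\alpha c^2/c_p=0.068$, about half the Mediterranean value of ref. [9].

### A. Breakdown of the linear model

At a speed $v_\chi=300\,\mathrm{km\,s^{-1}}$, the energy deposited per unit length is

$$
\mathcal E=\rho_0\sigma_\chi v_\chi^2=9.27\,\mathrm{kJ\,m^{-1}}\;\sigma_{-6},\qquad \sigma_{-6}\equiv\frac{\sigma_\chi}{10^{-6}\,\mathrm{cm}^2}. \tag{1}
$$

As in ref. [9], we treat the deposition as local, instantaneous and cylindrically symmetric. In the linear model, the track radiates as if its volume per unit length jumped by

$$
V_0=\frac{\gamma_G\,\mathcal E}{\rho_0c^2}=2.73\times10^{-7}\,\mathrm m^2\;\sigma_{-6}. \tag{2}
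$$

Linearisation is not justified near the track. For the benchmark of ref. [9], with $\sigma_\chi=10^{-10}\,\mathrm{cm}^2$ and a width of $0.14\,\mu\mathrm m$, the central energy density is about $3\times10^3\rho_0c^2$. The water becomes a plasma and drives a shock. Since shocks dissipate sound, it is not obvious that eq. (2) is conservative.

### B. The nonlinear source function

Let $\rho$, $p$, $e$ and $u$ be the density, pressure, specific internal energy and radial velocity, and let $h_0$ be the ambient specific enthalpy. We define

$$
Y=p-p_0-c^2(\rho-\rho_0),\qquad w=\rho(e-h_0)+p_0 . \tag{3}
$$

Here $Y$ is the pressure in excess of the acoustic relation, and $w$ is the excess internal energy density.

We keep every nonlinear term in the Euler equations inside a cylinder $r<r_0$ around the track, and propagate linearly outside it. The cylinder need not be small compared with the wavelength. Lighthill's rearrangement [15] then expresses the outer field through a single function,

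$$
V(\tau)=\frac1{\rho_0c^2}\int_{r<r_0}d^2x\,\big[Y+\rho u_x^2\big]_{t=\tau+x/c}, \tag{4}
$$

where the $x$-axis points towards the observer. As shown in app. A,

$$
\tilde p(r,\omega)=\frac{i\rho_0\omega^2}{4}\,\tilde V(\omega)\,H_0^{(2)}\!\left(\frac{\omega r}{c}\right),\qquad 
|\tilde p|^2\simeq\frac{\rho_0^2c\,\omega}{8\pi r}\,|\omega\tilde V|^2 . \tag{5}
$$

Setting $V=V_0\Theta(\tau)$ recovers the Hankel-function solution of ref. [9].

### C. A lower bound on the signal

Beyond thermodynamic stability, we need one property of water: that the states reached in the flow satisfy

$$
Y\ge\gamma_G\,w. \tag{6}
$$

This says that the pressure, as a function of $\rho$ and $\rho e$, lies above its tangent plane at the ambient state. The linear model replaces the pressure by that plane. Appendix B checks eq. (6) near the ambient state and in the heated, vaporised and compressed regimes. Its validity for all states is an assumption.

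Let $\delta$ be the largest lead that the shock gains over a sound wave inside $r_0$, so that water at radius $r$ is undisturbed until $t=r/c-\delta$. In app. A we prove that $V$ vanishes for $\tau<-\delta$ and that

$$
V(\tau)\ge0,\qquad \int_{-\infty}^{t_*}(t_*-\tau)\,V(\tau)\,d\tau\ \ge\ \tfrac12V_0t_*^2 \tag{7}
$$

for $0<t_*\le r_0/c-\delta$. The right-hand side is exactly the linear result. The inequality holds however the energy is shared between heat, the shock and a cavity.

The detector of sec. IV measures a weighted integral of the spectrum, cut off at frequencies $\omega\sim1/t_a$. We therefore define the amplitude relative to the linear model, $\zeta$, by

$$
Q\equiv\int_0^\infty d\omega\,|\omega\tilde V|^2\,\omega^{8/3}e^{-\omega^2t_a^2}
=\zeta^2\,\tfrac12\Gamma\!\left(\tfrac{11}{6}\right)V_0^2\,t_a^{-11/3}. \tag{8}
$$

For $r_0\ge2.04\,ct_a$ and $\delta<2t_a$, eq. (7) implies

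$$
\boxed{\ \zeta\ \ge\ 0.31\left(1-\frac{\delta}{2t_a}\right)^2\ } \tag{9}
$$

In particular, $\zeta\ge0.2$ whenever $\delta\le0.39\,t_a$. For our parameters $r_0$ is $1$–$3\,\mathrm m$, and weak-shock theory gives $\delta\lesssim0.3\,t_a$ even if the shock keeps all the deposited energy (app. A). We quote results for $\zeta=1$, which is the signal model of ref. [9], and for the floor $\zeta=0.2$.

### D. Expected size of the signal

The following is a rough estimate and is not used in our projections. Suppose a fraction $\eta$ of the energy opens a cavity of maximum area $V_m=\eta\mathcal E/p_0$. The cavity obeys $\rho_0\Lambda\ddot V/2\pi\simeq-p_0$, where $\Lambda\sim3$ is a logarithm, and so lasts for $t_c\simeq2(\rho_0\Lambda V_m/\pi p_0)^{1/2}$. For $t_c\lesssim t_a$, eq. (8) gives $\zeta\sim V_mt_c/(V_0t_a)$.

With $\sigma_{-6}=1$, $p_0=20\,\mathrm{MPa}$ and $t_a=0.3\,\mathrm{ms}$, this is $\zeta\sim50\,(\eta/0.1)^{3/2}$. The real signal is therefore probably well above both benchmarks.

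## III. Guided Dark Matter Induced Acoustic Radiation

In the deep ocean the sound speed has a minimum $c_-$ at a depth of roughly $1\,\mathrm{km}$. Nearly horizontal rays oscillate about this depth and travel great distances without touching the surface or the seabed [16].

We take a range-independent convex profile $c(z)$ and define the channel as the layer, of thickness $H$, in which $c(z)<c_+$. The trapping angle is given by $\cos\epsilon_c=c_-/c_+$. We use $\epsilon_c=0.2$, which for the Munk profile [17] corresponds to depths of $0.2$–$3.7\,\mathrm{km}$. All sound that leaves this layer is discarded.

### A. Trapping of sound from an inclined track

A long track radiates perpendicular to itself. Whatever its zenith angle $\theta$, two of these perpendicular directions are horizontal. If the azimuth $\varphi$ is measured from either of them, a ray leaves the track with elevation $\epsilon$ given by

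$$
\tan\epsilon=\tan\theta\,\sin\varphi . \tag{10}
$$

Trapping requires $|\epsilon|<\epsilon_c$. The guided sound therefore forms two opposite fans of half-width approximately $\epsilon_c\cot\theta$, at right angles to the vertical plane containing the track.

In app. C we use conservation of energy along rays [18] to compare the depth-averaged signal at horizontal range $r$ with the unrefracted result, eq. (5). Up to relative corrections of order $\epsilon_c^2$, the ratio is at least

$$
G(\theta,\varphi)=\frac1{\cos^2\theta}\left(1-\frac{\tan^2\theta\,\sin^2\varphi}{\tan^2\epsilon_c}\right)_+ , \tag{11}
$$

where $(x)_+=\max(x,0)$. Inside the fans, a few kilometres of track are thus as loud as an infinite line, even hundreds of kilometres away.

### B. Attenuation and arrival times

Each chemical relaxation term in the absorption coefficient is proportional to $\omega^2/(\omega_i^2+\omega^2)\le\omega^2/\omega_i^2$, and the viscous term is quadratic. The intensity attenuation is therefore at most $\kappa\omega^2$ per unit range.

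At $4\,^\circ\mathrm C$, salinity 35 and pH 8, the formulae of ref. [19] give a low-frequency coefficient of $0.125\,\mathrm{dB\,km^{-1}kHz^{-2}}$. Allowing for rays up to 2% longer than the range, we take $\kappa=7.5\times10^{-13}\,\mathrm{s^2\,m^{-1}}$. The depth-averaged spectrum then satisfies

$$
\langle|\tilde p|^2\rangle\ \ge\ G\,\frac{\rho_0^2c\,\omega}{8\pi r}\,|\omega\tilde V|^2\,e^{-\kappa\omega^2r}. \tag{12}
$$

Different rays arrive at different times. For $r\ge75\,\mathrm{km}$ they all fall in a window of length $T=0.05\,r/c$ (app. C). We use only the total energy in this window, so no phase coherence between rays or hydrophones is needed.

## IV. Sensitivity Analysis and Projected Reach

The event rate is $\phi_\chi A$, where $\phi_\chi$ is the flux and $A$ is the horizontal area within which a track is detected. We consider the ingredients in turn.

### A. Dark matter flux

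Averaged over the Earth, the downward flux through a horizontal surface is $\rho_\chi v_\chi/4m_\chi$. We take $\rho_\chi=0.3\,\mathrm{GeV\,cm^{-3}}$ and keep the 84% of tracks with $\cos\theta\ge0.4$. Rounding down gives

$$
\phi_\chi=1.0\,(1\,\mathrm g/m_\chi)\ \mathrm{km^{-2}\,yr^{-1}}. \tag{13}
$$

This is a quarter of the value used in ref. [9]. The energy-loss length $m_\chi/2\rho_0\sigma_\chi$ exceeds $100\,\mathrm{km}$ at every point quoted below, so $\mathcal E$ is nearly constant across the channel.

### B. Array configuration

The array of ref. [9] is a grid of 2025 vertical strings with $N=10$ hydrophones each. We keep these numbers, but stretch each string across the channel and operate it as an independent detector at roughly $0.1$–$1\,\mathrm{kHz}$. We identify the mean over a string with the depth average in eq. (12).

### C. Backgrounds

We model the ambient noise as stationary, Gaussian and independent between hydrophones, with the one-sided Knudsen spectrum [20]

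$$
S=S_*\,(\omega/\omega_*)^{-5/3},\qquad S_*=10^{-6}\,\mathrm{Pa^2\,Hz^{-1}},\qquad \omega_*=2\pi\times1\,\mathrm{kHz}. \tag{14}
$$

This corresponds to $9\,\mathrm{mPa}$ in the $20$–$43\,\mathrm{kHz}$ band, above the measured average of $5.4\,\mathrm{mPa}$ quoted in ref. [9].

Like ref. [9], we assume that transient backgrounds are rejected. This is a stronger assumption at our ranges, where whales, airguns and explosions can be heard from far away. The fan pattern and the sidereal modulation of the flux are possible discriminants. Section IV E shows how much imperfect rejection can be tolerated.

### D. Detection range and area

We use an energy detector [21]. To search at range $r$, each hydrophone output is passed through a filter with power response $e^{-\kappa r\omega^2/5}/S$. It is then squared, integrated over the window $T$ and summed along the string.

The signal contribution is proportional to $Q$ in eq. (8), with $t_a^2=6\kappa r/5$. This gives $t_a=0.3\,\mathrm{ms}$ at $100\,\mathrm{km}$. In units of the standard deviation of the noise, the expected excess is at least (app. D)

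$$
D=1.66\;G\,\zeta^2\sigma_{-6}^2\left(\frac N{10}\right)^{1/2}\left(\frac r{100\,\mathrm{km}}\right)^{-37/12}. \tag{15}
$$

We require $D\ge10$. This allows an efficiency of about 98% with a false-alarm probability below $10^{-12}$ per window. The detection range is then $R(\varphi)=R_1G^{12/37}$, where

$$
R_1=100\,\mathrm{km}\left(\frac{\zeta\sigma_\chi}{\sigma_1}\right)^{24/37},\qquad \sigma_1=2.45\times10^{-6}\,\mathrm{cm}^2 . \tag{16}
$$

Shallow tracks produce narrower but louder fans, and the two effects largely cancel. For every accepted zenith angle, the area is at least (app. C)

$$
\boxed{\ A=2\epsilon_cR_1^2=4\times10^3\,\mathrm{km}^2\left(\frac{\zeta\sigma_\chi}{\sigma_1}\right)^{48/37}\ } \tag{17}
$$

We apply this only for $100\,\mathrm{km}\le R_1\le1000\,\mathrm{km}$. At shorter ranges the horizontal extent of the track matters, and at longer ranges a range-independent ocean is a poor model.

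For $M$ strings placed at random in a deep-ocean area $A_{\rm oc}$, overlaps reduce the total to

$$
A_{\rm tot}=A_{\rm oc}\left(1-e^{-MA/A_{\rm oc}}\right). \tag{18}
$$

We take $A_{\rm oc}=10^8\,\mathrm{km}^2$, a little over a quarter of the world ocean.

### E. Projected sensitivity

Table I gives the largest mass that yields ten events per year, the criterion used in ref. [9]. For comparison, the $110\,\mathrm{km}^2$ of that array corresponds to $11\,\mathrm g$ with eq. (13), or $44\,\mathrm g$ with its own flux.

**Table I.** Area and mass reach at ten events per year.

| $\sigma_\chi$ [cm²], $\zeta=1$ | $\sigma_\chi$ [cm²], $\zeta=0.2$ | $R_1$ [km] | $A$ [km²] | Reach, 1 string [g] | Reach, 2025 strings [g] |
|---|---|---|---|---|---|
| $2.5\times10^{-6}$ | $1.2\times10^{-5}$ | 100 | $4\times10^3$ | $4\times10^2$ | $8\times10^5$ |
| $1.3\times10^{-5}$ | $6.7\times10^{-5}$ | 300 | $3.6\times10^4$ | $3.6\times10^3$ | $5\times10^6$ |
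| $8.5\times10^{-5}$ | $4.3\times10^{-4}$ | 1000 | $4\times10^5$ | $4\times10^4$ | $1\times10^7$ |

At these cross-sections, one string covers 36 to 3600 times the area of the whole dense array. At equal hydrophone number the gain is $7\times10^4$ to $9\times10^5$. The total area, $8\times10^6$–$10^8\,\mathrm{km}^2$, also exceeds the $2\times10^6\,\mathrm{km}^2$ that as many sensors would cover on the $10\,\mathrm{km}$ grid of ref. [11].

Dark matter of nuclear density has $\sigma_\chi=2.4\times10^{-10}\,\mathrm{cm}^2\,(m_\chi/\mathrm g)^{2/3}$. For $\zeta=1$, the 2025 strings would record about 7.5, 4.4 and 2.6 events per year at $m_\chi\simeq10^6$, $10^7$ and $3\times10^7\,\mathrm g$. One year without a candidate would therefore exclude masses of about 1–30 tonnes at 90% confidence. For $\zeta=0.2$ the masses rise and the rates fall by $5^{3/2}\simeq11$, so ten years would cover about 12–300 tonnes. Both intervals lie above the mica and human-impact limits and below the white-dwarf limit.

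Two checks indicate how these gains depend on the backgrounds:

- **Drifting noise.** At $100\,\mathrm{km}$, the threshold corresponds to a 4% excess over the mean noise energy. Requiring a 100% excess would raise the cross-section needed at that range by a factor of five.
- **Unrejected transients.** If a string records $n_b\gg10$ such events per year, counting all of them as signal still gives a reach of $(A/\mathrm{km}^2)/n_b$ grams. In the last row of Table I, one string exceeds the background-free reach of the dense array for up to about 100 transients per day.

## V. Summary

We have extended the acoustic search for ultra-heavy dark matter beyond linear emission and beyond the instrumented volume. Conservation of energy and eq. (6) bound the sound from a shocked, cavitating track from below, with no assumed acoustic efficiency (eqs. (7) and (9)). The deep sound channel carries this sound in two fans whose area grows as $\sigma_\chi^{48/37}$ (eq. (17)). At fixed hydrophone number, the projected reach rises from tens of grams to about $10^6$–$10^7\,\mathrm g$.

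These results are projections, and we have analysed no data. They extend the reach in mass for $\sigma_\chi\gtrsim\sigma_1/\zeta$, but do not lower the smallest detectable cross-section, for which a dense array is still needed. The floor $\zeta=0.2$ depends on eq. (6), on the weak-shock estimate of $\delta$ and on linear propagation outside $r_0$. The areas assume an unobstructed channel and stationary noise. The most useful next steps are a hydrodynamic calculation of $\zeta$ and a measurement of the transient rate on an existing vertical array.

## Appendix A: Bounds on the nonlinear source

### 1. Source function

At $t=0$ the water is at rest with density $\rho_0$ and has been heated near the axis. Conservation of mass and momentum give

$$
(\partial_t^2-c^2\nabla^2)(\rho-\rho_0)=\partial_i\partial_jT_{ij},\qquad T_{ij}=Y\delta_{ij}+\rho u_iu_j. \tag{A1}
$$

This holds in the weak sense across shocks. It also holds through $t=0$, because $\rho$ and $\rho u_i$ are continuous there.

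We retain $T_{ij}$ for $r<r_0$ and set $p-p_0=c^2(\rho-\rho_0)$ outside. With $\tilde p=\int dt\,e^{-i\omega t}(p-p_0)$ and $k=\omega/c$, the outgoing Green function is $-\tfrac i4H_0^{(2)}(k|\mathbf x-\mathbf x'|)$. Far along the $x$-axis, the two derivatives select $-k^2T_{xx}$, so

$$
\tilde p=\frac{ik^2}{4}H_0^{(2)}(kr)\int dt\int_{r'<r_0} d^2x'\,e^{-i\omega(t-x'/c)}\,T_{xx}. \tag{A2}
$$

Substituting $\tau=t-x'/c$ and using $|H_0^{(2)}(z)|^2\simeq2/\pi z$ gives eqs. (4) and (5).

### 2. Time-domain bound

Write $v=1/\rho$. Thermodynamic stability makes $e(v,s)$ convex, and heating and shocks can only raise the entropy $s$. Hence

$$
w=\rho\,[\,e-e_0+p_0(v-v_0)\,]\ \ge\ \rho T_0(s-s_0)\ \ge0 ,
$$

where $T_0$ is the ambient temperature. Equation (6) then gives $Y\ge0$, and so $V\ge0$. Every disturbed point has $t-x/c\ge-\delta$, so $V=0$ for $\tau<-\delta$.

Up to a constant, $w+\rho u^2/2$ is the total energy density minus $h_0$ times the mass density. It is therefore conserved, and it vanishes in undisturbed water. Until the front reaches $r_0$,

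$$
\int_{r<r_0}d^2x\,\left(w+\tfrac12\rho u^2\right)=\mathcal E. \tag{A3}
$$

Now let $g(\tau)=(t_*-\tau)_+$, and let $\xi$ be the polar angle around the track. From eq. (4),

$$
\rho_0c^2\!\int gV\,d\tau=\int_0^\infty\! dt\int_{r<r_0}\! d^2x\;g\!\left(t-\frac{r\cos\xi}{c}\right)\left(Y+\rho u^2\cos^2\xi\right).
$$

The last factor is non-negative and is unchanged under $\xi\to\pi-\xi$. We pair these two angles and use convexity, $g(t-y)+g(t+y)\ge2g(t)$. Averaging $\cos^2\xi$ then gives

$$
\rho_0c^2\!\int gV\,d\tau\ \ge\int_0^{t_*}\! dt\,g(t)\int_{r<r_0}\! d^2x\left(Y+\tfrac12\rho u^2\right)\ \ge\ \tfrac12\gamma_G\,\mathcal E\,t_*^2 . \tag{A4}
$$

The last step uses eq. (6), $\gamma_G\le1$ and eq. (A3). This proves eq. (7).

### 3. Frequency-domain bound

Let $F(x)=(x^2-1)e^{-x^2/2}$. Its second derivative is $(x^4-6x^2+3)e^{-x^2/2}$, so $F$ is concave on $[3/2,x_i]$ and convex beyond $x_i=(3+\sqrt6)^{1/2}\simeq2.33$.

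The tangent at $x=3$ is $L(x)=18e^{-9/2}(31/9-x)$. By convexity, $F\ge L$ for $x\ge x_i$. Since $F(3/2)=0.406$ exceeds $L(3/2)=0.389$, concavity extends this to $[3/2,x_i]$. As $F$ is also positive, $F\ge(L)_+$ for all $x\ge3/2$.

Define $\psi(\tau)=F\big(3/2+(\tau+\delta)/b\big)$, with $b>t_a$. On the support of $V$ we have $\psi\ge18e^{-9/2}(t_*-\tau)_+/b$, where $t_*=35b/18-\delta$. Equation (7) gives

$$
\int\psi V\,d\tau\ \ge\ 0.378\,V_0\,b\left(1-\frac{18\delta}{35b}\right)^2 . \tag{A5}
$$

The transform of $\psi$ has modulus $\sqrt{2\pi}\,b^3\omega^2e^{-\omega^2b^2/2}$. Its double zero removes the singularity of $\tilde V$ at $\omega=0$. Parseval's theorem and the Cauchy–Schwarz inequality give

$$
\left(\int\psi V\,d\tau\right)^2\le\frac Q{\pi^2}\int_0^\infty\! d\omega\,|\tilde\psi|^2\,\omega^{-14/3}e^{\omega^2t_a^2}
=\frac{Q\,\Gamma(1/6)\,b^6}{\pi\,(b^2-t_a^2)^{1/6}}. \tag{A6}
$$

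We choose $b^2=12t_a^2/11$, so that $35b/18=2.03\,t_a$. Combining eqs. (A5) and (A6),

$$
Q\ge0.0454\,V_0^2\,t_a^{-11/3}\,(1-\delta/2t_a)^4 .
$$

Dividing by $\Gamma(11/6)/2=0.470$ and taking the square root proves eq. (9).

### 4. Estimate of the shock lead

A weak shock of overpressure $p_s$ gains on sound at the rate $d\delta/dr=\beta p_s/2\rho_0c^3$, where $\beta\simeq3.5$ is the coefficient of nonlinearity [22]. A triangular pulse of duration $\delta$ carries an energy $2\pi rp_s^2\delta/3\rho_0c$ per unit length. Bounding this by $\mathcal E$ and integrating,

$$
(c\delta)^3\lesssim\frac{27\beta^2\,\mathcal E\,r_0}{8\pi\rho_0c^2}. \tag{A7}
$$

With $r_0=2.04\,ct_a$ and $t_a$ evaluated at $R_1$, this gives $\delta/t_a\lesssim0.19$–$0.28$ across the $\zeta=0.2$ column of Table I.

The use of convex weights with a positive nonlinear stress is adapted from Sideris's work on singularity formation in gases [23].

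## Appendix B: The equation-of-state condition

In terms of the specific enthalpy $h$ and $x=(p-p_0)/\rho_0c^2$, eq. (3) gives exactly

$$
\frac{Y-\gamma_Gw}{\rho c^2}=(1+\gamma_G)\,x\,\frac v{v_0}+\frac v{v_0}-1-\gamma_G\frac{h-h_0}{c^2}. \tag{B1}
$$

*Near the ambient state.* Let $y=[h(p_0,s)-h_0]/c^2$. To second order,

$$
\frac v{v_0}=1-x+\gamma_Gy+\beta x^2+(\mu-2\gamma_G)xy+\tfrac12\nu y^2,\qquad
\frac{h-h_0}{c^2}=x+y-\tfrac12x^2+\gamma_Gxy ,
$$

where $\mu=(2c/c_p)(\partial c/\partial T)_p$ and $\nu\simeq(c^2/c_p)^2(\partial\alpha/\partial T)_p$. The linear terms in eq. (B1) cancel, leaving

$$
\left(\beta-1-\tfrac12\gamma_G\right)x^2+(\mu-\gamma_G)\,xy+\tfrac12\nu y^2 . \tag{B2}
$$

Cold seawater has $\partial c/\partial T\simeq4.1\,\mathrm{m\,s^{-1}K^{-1}}$ and $\partial\alpha/\partial T\simeq10^{-5}\,\mathrm K^{-2}$. The form is then $2.5x^2+3.0xy+1.6y^2$, which is positive definite.

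*Heating at ambient pressure.* At $x=0$ the condition becomes $v-v_0\ge(\alpha v_0/c_p)(h-h_0)$. It holds because the expansion per unit heat is smallest in the cold liquid and much larger during and after boiling.

*Vapour and dilute plasma.* For $\rho\le\rho_0/2$ and $p\ge0$, we have $Y\ge p+1.1\,\mathrm{GPa}$. The condition is automatic for $w\le16\,\mathrm{GPa}$. Above this it suffices that $p\ge0.07\,w$, compared with $p=2w/3$ for a fully ionised ideal gas.

*Compressed water.* Along the ambient isentrope, the stiffening of water makes $Y-\gamma_Gw$ positive. At fixed density it increases with $e$ wherever the local Grüneisen parameter exceeds $0.068$. Values for strongly shocked water are several times larger than this.

These checks support eq. (6), but they do not replace a test against a complete tabulated equation of state.

## Appendix C: Guided-wave solutions

### 1. Depth-averaged energy

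The wavelengths of interest are a few metres, far below the scale of the stratification, so ray theory applies. Let $\xi$ be the emission angle around the track, measured from the horizontal normal. Then

$$
\sin\epsilon=\sin\theta\sin\xi,\qquad \tan\varphi=\cos\theta\tan\xi,\qquad \cos\xi=\cos\epsilon\cos\varphi .
$$

These relations give eq. (10) and $d\xi/d\varphi=\cos^2\epsilon/\cos\theta$.

Both $\varphi$ and $c_v=c(z)/\cos\epsilon$ are constant along a ray. A ray is trapped if it starts at a depth where $c(z)<c_+\cos\epsilon$. By convexity of $c(z)$, these depths span a thickness

$$
H(\epsilon)\ \ge\ H\,\frac{c_+\cos\epsilon-c_-}{c_+-c_-}=H\,\frac{\cos\epsilon-\cos\epsilon_c}{1-\cos\epsilon_c}. \tag{C1}
$$

Let $\tilde p_{\rm free}$ denote eq. (5). A track element $dl=dz/\cos\theta$ emits energy proportional to $r|\tilde p_{\rm free}|^2\,dl\,d\xi$. The trapped part crosses a vertical strip of area $Hr\,d\varphi$, through which the energy flow is at most $\langle|\tilde p|^2\rangle Hr\,d\varphi$ in the same units. Neglecting the few per cent variation of the impedance,

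$$
\frac{\langle|\tilde p|^2\rangle}{|\tilde p_{\rm free}|^2}\ \ge\ \frac{\cos^2\epsilon}{\cos^2\theta}\,\frac{H(\epsilon)}H . \tag{C2}
$$

Inserting eq. (C1) and expanding in $\epsilon_c$ gives eq. (11). We have neglected the sideways extent of the track, $H\tan\theta$. For $\cos\theta\ge0.4$ and $R_1\ge100\,\mathrm{km}$, this is at most about a quarter of the width of a fan at its maximum range.

### 2. Arrival window

Along a trapped ray, $dt/dr=c_v/c(z)^2$, which lies between $1/c_+$ and $c_+/c_-^2$. Travel times therefore differ by at most $0.0403\,r/c_-$. The emission points are also spread along the line of sight, by at most $H\tan\epsilon_c=0.71\,\mathrm{km}$. The total spread is within $0.05\,r/c$ for $r\ge75\,\mathrm{km}$.

### 3. Area of the fans

Summing the four quadrants gives the area $2R_1^2\int_0^{\pi/2}G^{24/37}d\varphi$. For $\theta\ge\epsilon_c$, put $x=\tan\theta\sin\varphi/\tan\epsilon_c$. Since $d\varphi\ge\epsilon_c\cot\theta\,dx$, the area is at least

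$$
\frac{2\epsilon_cR_1^2}{\sin\theta\,\cos^{11/37}\theta}\int_0^1(1-x^2)^{24/37}dx . \tag{C3}
$$

The integral is $0.744$. The denominator has a maximum of $0.705$, at $\cos^2\theta=11/48$. The area is therefore at least $2.1\,\epsilon_cR_1^2$, which we round down in eq. (17).

For $\theta<\epsilon_c$ we have $G^{24/37}\ge\cos^2\varphi$. The area then exceeds $\pi R_1^2/2$, which is larger still.

## Appendix D: Detection statistic

Let $Z$ be the filtered energy defined in sec. IV D. By eqs. (12) and (14), a signal raises its mean by

$$
\Delta Z=\frac N\pi\int_0^\infty d\omega\,\frac{e^{-\kappa r\omega^2/5}}{S}\,\langle|\tilde p|^2\rangle\ \ge\ \frac{NG\rho_0^2c\,Q}{8\pi^2rS_*\omega_*^{5/3}}. \tag{D1}
$$

The filtered noise has the one-sided spectrum $e^{-\kappa r\omega^2/5}$. For a window much longer than $t_a$, the variance of $Z$ is

$$
\Sigma^2=NT\int_0^\infty\frac{d\omega}{2\pi}\,e^{-2\kappa r\omega^2/5}=NT\sqrt{\frac5{32\pi\kappa r}} . \tag{D2}
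$$

At $r=100\,\mathrm{km}$, $T=3.33\,\mathrm s$ and the square root is $814\,\mathrm{Hz}$. With $N=10$ this gives $\Sigma=165$ and $\Delta Z\ge274\,G\zeta^2\sigma_{-6}^2$. At fixed $\zeta$, the two quantities scale as $N^{1/2}r^{1/4}$ and $Nr^{-17/6}$, so $D=\Delta Z/\Sigma$ is eq. (15).

Without a signal, $Z=\sum_ja_jn_j^2$, where the $n_j$ are independent standard normal variables, $0\le a_j\le1/2$ and $2\sum_j a_j^2\le\Sigma^2$. The Laurent–Massart inequality [24] states that

$$
P\Big(Z-\langle Z\rangle\ge2\sqrt{\lambda\textstyle\sum_ja_j^2}+2\lambda\max_ja_j\Big)\le e^{-\lambda}.
$$

With $\lambda=28$, a cut at $7.7\,\Sigma$ has a false-alarm probability below $7\times10^{-13}$. A signal adds at most $2\Delta Z$ to the variance, which increases $\Sigma$ by about 6% at $D=10$. In the Gaussian approximation, such a signal passes the cut 98% of the time.

## References

1. A. De Rújula and S. L. Glashow, Nature **312**, 734 (1984).
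2. D. M. Jacobs, G. D. Starkman and B. W. Lynn, Mon. Not. R. Astron. Soc. **450**, 3418 (2015).
3. D. M. Grabowska, T. Melia and S. Rajendran, Phys. Rev. D **98**, 115020 (2018).
4. J. S. Sidhu, R. Scherrer and G. Starkman, Phys. Lett. B **803**, 135300 (2020).
5. J. S. Sidhu and G. Starkman, Phys. Rev. D **100**, 123008 (2019).
6. Z. S. C. Picker, A. Buchanan, M. Diamond and J. Bramante, arXiv:2609.05626.
7. J. G. Learned, Phys. Rev. D **19**, 3293 (1979).
8. N. Kurahashi, J. Vandenbroucke and G. Gratta, arXiv:1007.5517.
9. D. Cleaver, C. McCabe and C. A. J. O'Hare, Phys. Rev. D **112**, 063060 (2025), arXiv:2502.17593.
10. D. Budker, V. V. Flambaum and A. Zhitnitsky, Symmetry **14**, 459 (2022).
11. H.-Y. Qi and R.-X. Xu, arXiv:2503.20597.
12. J. P. VanDevender *et al.*, arXiv:1708.07490; T. Sloan *et al.*, arXiv:2109.14480.
13. O. Trivedi, R. J. Scherrer and A. Gurrola, arXiv:2610.30507.
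14. L. G. Dedenko *et al.*, "Prospects for deep-sea acoustic detection of neutrinos" (1997).
15. M. J. Lighthill, Proc. R. Soc. A **211**, 564 (1952).
16. M. Ewing and J. L. Worzel, Geol. Soc. Am. Mem. **27** (1948).
17. W. H. Munk, J. Acoust. Soc. Am. **55**, 220 (1974).
18. D. E. Weston, J. Acoust. Soc. Am. **68**, 287 (1980).
19. R. E. Francois and G. R. Garrison, J. Acoust. Soc. Am. **72**, 1879 (1982).
20. V. O. Knudsen, R. S. Alford and J. W. Emling, J. Mar. Res. **7**, 410 (1948).
21. H. Urkowitz, Proc. IEEE **55**, 523 (1967).
22. G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, 1974).
23. T. C. Sideris, Commun. Math. Phys. **101**, 475 (1985).
24. B. Laurent and P. Massart, Ann. Stat. **28**, 1302 (2000), Lemma 1.
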